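# A short proof of partial regularity for steady Hall-MHD, without suitability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Wolf proved that the singular set of a suitable weak solution of the steady three-dimensional Hall-MHD system has Hausdorff dimension at most one, and is compact when the domain is $\mathbb R^3$. We give a short, elementary proof based on the scalar potential in Ohm's law. It uses no blow-up argument, no Calderón–Zygmund estimates and no regularity theory for the velocity. It applies to every weak solution, suitable or not, and gives the endpoint Hölder exponent.

## 1. Introduction

Write $J=\operatorname{curl}B$. The steady Hall-MHD system is

$$
\begin{aligned}
(u\cdot\nabla)u-\Delta u+\nabla p&=J\times B+f,\\
-\Delta B+\operatorname{curl}\big((J-u)\times B\big)&=\operatorname{curl}g,\qquad \operatorname{div}u=\operatorname{div}B=0 .
\end{aligned}\tag{1}
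$$

Its model is the Hall equation on an open set $\Omega\subset\mathbb R^3$, in which $\operatorname{div}B=0$ is not imposed:

$$
-\Delta B+\operatorname{curl}(J\times B)=\operatorname{curl}g .\tag{2}
$$

Weak solutions have $u,B\in W^{1,2}_{\rm loc}$ and satisfy the equations in distributions. They are called *suitable* if $B$ also satisfies a local energy inequality [1, Definition 3.1].

Let $U_r(x)$ be the open ball with centre $x$ and radius $r$. We consider only balls whose closure lies in $\Omega$. Put

$$
m(x,r)=\frac1{|U_r|}\int_{U_r(x)}B,\qquad S(x,r)=r^{-1/2}\|\nabla B\|_{L^2(U_r(x))}.
$$

The singular set of Chae and Wolf is

$$
\Sigma=\Big\{x\in\Omega:\ \liminf_{r\to0}S(x,r)>0\ \text{ or }\ \limsup_{r\to0}|m(x,r)|=\infty\Big\}.
$$

(They write the second condition with a supremum over $r$; only small radii matter.)

The Morrey space $\mathcal M^{2,\lambda}$ consists of those $g$ with $\int_{U_r(x)}|g|^2\le Cr^\lambda$ for all $x\in\mathbb R^3$ and $r\le1$. Its local version is $\mathcal M^{2,\lambda}_{\rm loc}$. We write $\dot W^{1,2}=\{v\in L^6(\mathbb R^3):\nabla v\in L^2\}$.

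### Known results

**Theorem A** (Chae–Wolf [1, Theorems 5.1, 5.3, 7.3, Remark 5.2, Corollary 7.4]).

1. *Let $B$ be a suitable weak solution of (2), with $g\in\mathcal M^{2,\lambda}_{\rm loc}(\Omega)$ and $1<\lambda<3$. Then $\Sigma$ is closed in $\Omega$ and has Hausdorff dimension at most one. On $\Omega\setminus\Sigma$, the field $B$ is locally Hölder continuous with every exponent less than $(\lambda-1)/2$.*
2. *If moreover $\Omega=\mathbb R^3$, $B\in\dot W^{1,2}$ and $g\in\mathcal M^{2,\lambda}$, then $\Sigma$ is compact.*
3. *Let $(u,p,B)$ be a suitable weak solution of (1) on $\mathbb R^3$, with $u,B\in\dot W^{1,2}$. If $f\in L^{6/5}\cap L^2_{\rm loc}$ and $g\in L^2\cap\mathcal M^{2,\lambda}_{\rm loc}$ with $1<\lambda\le2$, then the conclusions of part 1 hold.*
4. *For such a solution with $f\in L^{6/5}\cap L^2$ and $g\in L^2\cap L^q$, $3<q<\infty$, the set $\Sigma$ is compact and has dimension at most one, and $B$ is Hölder continuous outside a ball.*

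To my knowledge, the proof in [1] is the only one in the literature. It has three stages:

- The regularity of $u$ is improved through the equation for $B+\operatorname{curl}u$.
- Local partial regularity is obtained from higher-order estimates for a linearized system, a blow-up argument and an iteration.
- Compactness is proved separately, with a second Caccioppoli inequality, $L^p$ elliptic theory and a second iteration.

More is known under additional hypotheses. Chae and Wolf [2] proved a local energy equality and full regularity for solutions that depend on only two variables. Zeng and Zhang [3] proved, for a boundary value problem and by De Giorgi–Nash theory, that a bounded magnetic field is Hölder continuous.

### The result

We use only the induction equation, in the form

$$
\operatorname{curl}\big(J+(J-u)\times B-g\big)=0 .\tag{3}
$$

We regard $u$, $g$ and $\operatorname{div}B$ as data, and measure them by

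$$
D(x,r)=\|u\|_{L^3(U_r(x))}+r^{-1/2}\|g\|_{L^2(U_r(x))}+r^{-1/2}\|\operatorname{div}B\|_{L^2(U_r(x))}.
$$

**Theorem 1.** *Let $0<\alpha<1$. Let $B\in W^{1,2}_{\rm loc}(\Omega)$, $u\in L^3_{\rm loc}(\Omega)$ and $g\in L^2_{\rm loc}(\Omega)$ satisfy (3) in distributions. Suppose that each point of $\Omega$ has a neighbourhood $V$ and constants $K,r_0>0$ such that*

$$
D(x,r)\le Kr^\alpha\qquad(x\in V,\ 0<r\le r_0).\tag{4}
$$

*Then:*

*(a) $\Sigma$ is closed in $\Omega$, and $B\in C^{0,\alpha}_{\rm loc}(\Omega\setminus\Sigma)$.*

*(b) $\mathcal H^\beta(\Sigma)=0$ for every $\beta>1$.*

*(c) If $\Omega=\mathbb R^3$, $B\in\dot W^{1,2}$ and (4) holds with $V=\mathbb R^3$, then $\Sigma$ is compact and $B$ is uniformly $\alpha$-Hölder continuous outside a ball.*

**Corollary 2.** *Theorem A holds for all weak solutions, suitable or not. No hypothesis on $f$ is needed, and in parts 1 and 3 the exponent $(\lambda-1)/2$ is attained.*

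### The method and what is new

Equation (3) says that the field in parentheses is locally a gradient $\nabla P$. We use this twice. Taking the scalar product with $J$ removes the Hall term and bounds $J$ by the oscillation of $P$. Replacing $B$ by its mean and using $\operatorname{div}J=0$ shows that $P$ is nearly harmonic after a linear change of variables. One induction then gives both partial regularity and compactness. The velocity enters only through Hölder's inequality.

Scalar potentials are a known tool for Maxwell-type systems [4, 5]. Zeng and Zhang [3] use this same potential when $B$ is bounded, in which case $P\in W^{1,2}$ solves a uniformly elliptic equation. The new step is Lemma 3, which allows us to test with $P$ when $B$ is unbounded and $\nabla P$ is only in $L^{3/2}$. It combines the usual truncation of a test function with a cutoff depending on $|B|$, a device familiar from density proofs in weighted Sobolev spaces (compare [6]). Freezing coefficients, the iteration and the covering argument are classical [7].

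The proof relies only on the following textbook facts:

- the Sobolev–Poincaré inequality and Young's convolution inequality;
- Poincaré's lemma on a ball;
- basic properties of harmonic functions and the Newtonian kernel;
- Vitali's covering lemma;
- Morrey's Dirichlet growth theorem [7, Chapter III]: if $S(y,r)\le Nr^\alpha$ for all $y\in U_\rho(x)$ and $r\le\rho$, then $[B]_{C^{0,\alpha}(U_{\rho/2}(x))}\le C_\alpha N$.

## 2. A Caccioppoli inequality for every weak solution

**Lemma 3.** *On a ball $U$, let $B\in W^{1,2}$, $F\in L^2$ and $P\in W^{1,3/2}$ satisfy*

$$
\nabla P=J+J\times B-F .\tag{5}
$$

*Then for all $\zeta\in C_c^\infty(U)$ and $c\in\mathbb R$,*

$$
\|\zeta J\|_2\le2\|(P-c)\nabla\zeta\|_2+\|\zeta F\|_2 .
$$

*Proof.* We may take $c=0$. For $k,\delta>0$ put

$$
P_k=\max\{-k,\min\{P,k\}\},\qquad w=\frac1{1+\delta|B|}.
$$

Both functions are bounded. Moreover $|\nabla w|\le\delta|\nabla B|$, and (5) gives $w|\nabla P|\le(1+\delta^{-1})|J|+|F|$. Hence $\phi wP_k\in W^{1,2}_0(U)$ for every $\phi\in C_c^\infty(U)$.

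Since $J\in L^2$ is divergence free, $\int J\cdot\nabla(\phi wP_k)=0$. By (5) we have $J\cdot\nabla P=|J|^2-F\cdot J$ almost everywhere, so

$$
\int_{\{|P|<k\}}\phi w\,(|J|^2-F\cdot J)=-\int wP_k\,J\cdot\nabla\phi-\int\phi P_k\,J\cdot\nabla w .
$$

The last integral is at most $k\delta\|\phi\|_\infty\|J\|_2\|\nabla B\|_2$ in absolute value. Let $\delta\to0$ and then $k\to\infty$. Since $P\in W^{1,3/2}\subset L^2$, dominated convergence gives

$$
\int\phi|J|^2=\int J\cdot(\phi F-P\nabla\phi).\tag{6}
$$

Take $\phi=\zeta^2$ and apply the Cauchy–Schwarz inequality. ∎

## 3. Decay

Let $B,u,g$ be as in Theorem 1. Fix a centre $x$, omit it from the notation, and put

$$
j(r)=r^{-1/2}\|J\|_{L^2(U_r)}\le\sqrt2\,S(r).
$$

The Sobolev–Poincaré inequality gives $\|B-m(r)\|_{L^6(U_r)}\le Cr^{1/2}S(r)$. By Hölder's inequality, therefore,

$$
|m(\tau r)-m(r)|\le C\tau^{-1/2}S(r)\qquad(0<\tau\le1),\tag{7}
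$$

with an absolute constant $C$.

**Lemma 4.** *Suppose that $|m(r)|\le M$ and $S(r)\le1$. Then for $0<\tau\le1/4$,*

$$
S(\tau r)\le\tau S(r)+\tau^{-1/2}\big(j(r)+D(r)\big),\tag{8}
$$

$$
j(\tau r)\le C\tau\,j(r)+C\tau^{-3/2}\big(S(r)^2+D(r)\big),\tag{9}
$$

*where $C$ depends only on $M$.*

*Proof.* Replacing $B,u,g$ by $B(x+ry)$, $ru(x+ry)$, $rg(x+ry)$ preserves (3) and reduces us to $x=0$, $r=1$. Write $S,j,D$ for the values at radius $1$. Norms are taken over $U_1$ unless indicated otherwise.

*Proof of (8).* Write $B=H+Z$, with $H$ harmonic and $Z\in W^{1,2}_0(U_1)$. Then $\|\nabla H\|_2\le S$. Since $|\nabla H|^2$ is subharmonic, $\|\nabla H\|_{L^2(U_\tau)}\le\tau^{3/2}S$. Also

$$
\|\nabla Z\|_2^2=\int\nabla B:\nabla Z=\int\big(J\cdot\operatorname{curl}Z+\operatorname{div}B\,\operatorname{div}Z\big)\le(j+D)\|\nabla Z\|_2,
$$

because $\|\operatorname{curl}Z\|_2^2+\|\operatorname{div}Z\|_2^2=\|\nabla Z\|_2^2$. Adding the bounds for $\nabla H$ and $\nabla Z$ gives (8).

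*Proof of (9).* Put $\Lambda=m(1)$ and $F=g+u\times B$. Then

$$
\|B-\Lambda\|_6\le CS,\qquad \|F\|_2\le\|g\|_2+\|u\|_3\|B\|_6\le CD .
$$

By (3), the $L^{3/2}$ field $J+J\times B-F$ is curl free. So (5) holds for some $P\in W^{1,3/2}(U_1)$ with mean zero. Rewrite (5) as

$$
\nabla P=J+J\times\Lambda+G,\qquad G=J\times(B-\Lambda)-F .\tag{10}
$$

Hölder's inequality and the Sobolev–Poincaré inequality give

$$
\|G\|_{3/2}\le C(S^2+D),\qquad \|P\|_2\le C\|\nabla P\|_{3/2}\le C\big(j+\|G\|_{3/2}\big).
$$

Define a constant matrix $a$ by $a\xi=\xi+(\Lambda\cdot\xi)\Lambda+\Lambda\times\xi$. Expanding the triple product shows that $a(\xi+\xi\times\Lambda)=(1+|\Lambda|^2)\xi$. Apply $a$ to (10) and take the divergence. Since $\operatorname{div}J=0$ and $\operatorname{div}(\Lambda\times\nabla P)=0$, we obtain

$$
LP=\operatorname{div}(aG)\quad\text{in }U_1,\qquad L=\Delta+(\Lambda\cdot\nabla)^2 .
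$$

The operator $L$ becomes the Laplacian when the direction of $\Lambda$ is rescaled by the factor $(1+|\Lambda|^2)^{1/2}$. In particular, it has a fundamental solution $\Gamma$ with $|\nabla\Gamma(y)|\le C|y|^{-2}$. Extend $G$ by zero outside $U_1$ and set

$$
z=\sum_i\partial_i\Gamma*(aG)_i,\qquad h=P-z .
$$

Since $|y|^{-2}\in L^{6/5}(U_2)$ and $\frac56+\frac23=1+\frac12$, Young's inequality gives $\|z\|_2\le C\|G\|_{3/2}$. Since $Lh=0$ in $U_1$, Weyl's lemma and the interior gradient estimate for harmonic functions give

$$
\sup_{U_{1/2}}|\nabla h|\le C\|h\|_2\le C\big(j+\|G\|_{3/2}\big).
$$

Consequently

$$
\|P-h(0)\|_{L^2(U_{2\tau})}\le C\tau^{5/2}\sup_{U_{1/2}}|\nabla h|+\|z\|_2\le C\tau^{5/2}j+C(S^2+D).
$$

Apply Lemma 3 with $c=h(0)$ and a cutoff $\zeta\in C_c^\infty(U_{2\tau})$ satisfying $0\le\zeta\le1$, $\zeta=1$ on $U_\tau$ and $|\nabla\zeta|\le2/\tau$. This gives

$$
\|J\|_{L^2(U_\tau)}\le C\tau^{3/2}j+C\tau^{-1}(S^2+D),
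$$

which is (9). ∎

**Proposition 5.** *For each $M>0$ there is $\varepsilon=\varepsilon(M,\alpha)>0$ with the following property. If*

$$
|m(R)|<M,\qquad S(R)<\varepsilon,\qquad D(r)\le\varepsilon(r/R)^\alpha\quad(0<r\le R),
$$

*then $S(r)\le(r/R)^\alpha$ for all $0<r\le R$.*

*Proof.* Put $E=j+\tau^2S$, where $\tau\le1/4$ is to be chosen. Whenever $|m(r)|\le M+1$ and $S(r)\le1$, estimates (7)–(9) give

$$
\begin{aligned}
E(\tau r)&\le C_1\tau E(r)+C_1\tau^{-6}\big(E(r)^2+D(r)\big),\\
|m(\tau r)-m(r)|&\le C_1\tau^{-3}E(r).
\end{aligned}\tag{11}
$$

Here $C_1\ge1$ depends only on $M$. The second line uses only (7), so it holds at every radius. Choose first $\tau$ and then $\eta>0$ so that

$$
C_1\tau\le\tfrac13\tau^\alpha,\qquad C_1\tau^{-6}\eta\le\min\{\tfrac13\tau^\alpha,\ 1-\tau^\alpha\}.
$$

Set $\varepsilon=\eta^2$ and $r_k=\tau^kR$. We claim that $E(r_k)\le\eta\tau^{k\alpha}$ for all $k\ge0$.

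For $k=0$ we have $E(R)\le2S(R)\le2\eta^2\le\eta$. Suppose the claim holds for $0,\dots,k$. Then

$$
S(r_k)\le\tau^{-2}\eta\le1,\qquad |m(r_k)|\le M+C_1\tau^{-3}\eta\sum_{i<k}\tau^{i\alpha}\le M+1 .
$$

So (11) applies at $r_k$. Both $E(r_k)^2$ and $D(r_k)$ are at most $\eta^2\tau^{k\alpha}$, and hence

$$
E(r_{k+1})\le\big(C_1\tau+2C_1\tau^{-6}\eta\big)\eta\tau^{k\alpha}\le\eta\tau^{(k+1)\alpha}.
$$

This proves the claim. Finally, if $r_{k+1}<r\le r_k$, then

$$
S(r)\le\tau^{-1/2}S(r_k)\le\tau^{-5/2}\eta\,\tau^{k\alpha}\le\tau^{(k+1)\alpha}\le(r/R)^\alpha .\qquad∎
$$

## 4. Proof of Theorem 1

Suppose that $S(x,r)=O(r^\gamma)$ as $r\to0$, for some $\gamma>0$. Summing (7) over dyadic radii shows that $m(x,r)$ stays bounded. Thus

$$
S(x,r)=O(r^\gamma)\ \text{ for some }\gamma>0\quad\Longrightarrow\quad x\notin\Sigma .\tag{12}
$$

**(a)** Let $x_0\notin\Sigma$, and let $V,K,r_0$ be as in (4) for this point. Fix $M>\limsup_{r\to0}|m(x_0,r)|$ and let $\varepsilon=\varepsilon(M,\alpha)$. By the definition of $\Sigma$, there is $R\le r_0$ with

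$$
|m(x_0,R)|<M,\qquad S(x_0,R)<\varepsilon,\qquad KR^\alpha\le\varepsilon .
$$

The functions $m(\cdot,R)$ and $S(\cdot,R)$ are continuous, so Proposition 5 applies at every $x$ near $x_0$. It gives $S(x,r)\le(r/R)^\alpha$ for these $x$ and all $r\le R$. By (12), none of these points lies in $\Sigma$. By Morrey's theorem, $B$ is $\alpha$-Hölder continuous near $x_0$.

**(b)** Fix $1<s<\beta$, an open set $\Omega'\Subset\Omega$ and $\delta>0$. By (12), each $x\in\Sigma\cap\Omega'$ is the centre of a ball $U_r(x)\subset\Omega'$ with

$$
r<\delta,\qquad \int_{U_r(x)}|\nabla B|^2\ge r^s .
$$

Vitali's lemma gives a disjoint subfamily $U_{r_i}(x_i)$ such that the balls $U_{5r_i}(x_i)$ cover $\Sigma\cap\Omega'$. For this subfamily,

$$
\sum_i r_i^\beta\le\delta^{\beta-s}\int_{\Omega'}|\nabla B|^2 .
$$

Letting $\delta\to0$ gives $\mathcal H^\beta(\Sigma\cap\Omega')=0$. Countably many such sets $\Omega'$ cover $\Omega$.

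**(c)** Take $M=1$ and fix $R\le r_0$ with $KR^\alpha\le\varepsilon(1,\alpha)$. Since $B\in L^6$ and $\nabla B\in L^2$, both $m(x,R)$ and $S(x,R)$ tend to zero as $|x|\to\infty$. So Proposition 5 applies, with this same $R$, at every $x$ outside some ball. By (12) the set $\Sigma$ is bounded, and by (a) it is compact.

Morrey's theorem bounds $[B]_{C^{0,\alpha}(U_{R/2}(x))}$ uniformly for large $|x|$. Since $B\in L^6$, the field $B$ is then also uniformly bounded on these balls. Hence it is uniformly $\alpha$-Hölder continuous outside a ball. ∎

## 5. Proof of Corollary 2

Recall that $-\Delta B=\operatorname{curl}J-\nabla\operatorname{div}B$.

**Parts 1 and 2.** Taking the divergence of (2) shows that $d=\operatorname{div}B$ is harmonic. On any ball in $\Omega$, the smooth divergence-free field $\nabla d$ therefore equals $\operatorname{curl}W$ for some smooth $W$. On that ball, (2) is equation (3) with $u=0$ and with $g+W$ in place of $g$.

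The locally bounded functions $d$ and $W$ contribute $O(r)$ to $D$. So (4) holds with $\alpha=(\lambda-1)/2$. Conclusions (a) and (b) are local, and part 1 follows.

In part 2, the harmonic function $d$ lies in $L^2(\mathbb R^3)$ and so vanishes. We take $W=0$ and apply (c).

**Parts 3 and 4.** Here $\operatorname{div}B=0$, so the second equation of (1) is (3). Hölder's inequality gives

$$
\|u\|_{L^3(U_r(x))}\le Cr^{1/2}\|u\|_{L^6(\mathbb R^3)} .
$$

In part 3, condition (4) therefore holds with $\alpha=(\lambda-1)/2\le1/2$, and (a) and (b) apply.

In part 4 we also have $r^{-1/2}\|g\|_{L^2(U_r(x))}\le Cr^{1-3/q}\|g\|_{L^q(\mathbb R^3)}$. So (4) holds with $V=\mathbb R^3$, $r_0=1$ and $\alpha=\min\{1/2,\,1-3/q\}$, and (a)–(c) apply. ∎

## 6. Remarks

**The local energy equality.** Identity (6) explains why suitability is not needed. Since $J\cdot\nabla\phi=\operatorname{div}(B\times\nabla\phi)$, we can integrate by parts in (6) and use (5). With $F=g+u\times B$, this gives

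$$
\int\phi|J|^2=\int\phi\,F\cdot J+\int(J+J\times B-F)\cdot(B\times\nabla\phi).
$$

A partition of unity extends the identity to all $\phi\in C_c^\infty(\Omega)$. It is the energy balance obtained by formally testing (3) with $\phi B$, and it holds for every weak solution.

**Scope.** Chae and Wolf also prove a separate higher-regularity theorem on open sets where $B$ is continuous [1, Theorem 6.2]. It is neither used nor reproved here. It does not assume suitability, so it applies on the regular set obtained above. Their question whether $\mathcal H^1(\Sigma)$ is finite is not addressed.
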